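# Phases, interactions and superfluidity of universal-trimer matter near the binding threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy–light Fermi mixture has been proposed to form an SU(3) Fermi liquid of Kartavtsev–Malykh trimers. We show that near the mass ratio 8.173, where these trimers first bind, the many-body problem has a controlled expansion for any ratio of binding energy to Fermi energy. The pure trimer liquid ends at an explicit critical density, beyond which trimers coexist with a dimer condensate. Trimer Fermi surfaces survive below the threshold, and at threshold they hold 90% of the 2:1 mixture. We obtain the $p$-wave trimer–trimer scattering volumes in closed form. They diverge at threshold and break SU(3). Finally, dimer exchange produces an odd-parity superfluid whose pairing scale exceeds any BCS scale at low density, whatever the sign of the trimer–trimer scattering length.

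## I. Introduction

Two identical fermions of mass $M$ that interact resonantly with a light particle of mass $m$ attract each other by exchanging it. For $M/m>13.6$ this attraction produces an infinite series of Efimov trimers [1]. At positive scattering length $a$ it already binds one trimer, with unit angular momentum, for $M/m>8.173$ [2]. This universal trimer is long-lived [3], which makes it a candidate constituent of bulk matter.

Endo, García-García and Naidon [4] proposed that a dilute mixture with two heavy atoms per light atom is an SU(3) Fermi liquid of these trimers. Their phase diagram compares binding energies at zero density. Their trimer–trimer interaction comes from the Born–Oppenheimer and resonating-group approximations [4,5], neither of which is controlled here. They left open whether trimer matter can be superfluid.

Bazak and Petrov later found that a tetramer binds at $M/m=8.862$ and a pentamer at $9.672$ [6]. The trimer is therefore the largest known cluster only in a narrow window next to its threshold, where the Fermi energy can rival its binding energy. A Fermi sea is known to favour the trimer formed by a single light impurity [7], and it has been suggested that the atom–dimer resonance below threshold acts as an additional species [8]. We know of no controlled theory at finite concentration.

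Here we give such a theory. We derive the phase diagram for either sign of the trimer binding energy, Eq. (5), the trimer–trimer amplitude beyond the $s$ wave, Eqs. (9)–(12), and the pairing scale of a superfluid trimer phase, Eqs. (19)–(21). These are asymptotic results of an effective field theory, not mathematical theorems. The first and third do not require the trimer–trimer scattering length, which we do not compute.

Several of the tools are established. A shallow $p$-wave state is weakly coupled to its constituents, as is known from halo nuclei [9] and $p$-wave superfluids [10]. Our zeroth-order phase diagram is the three-component analogue of that of a narrow $s$-wave Bose–Fermi resonance [11]. Pairing in such atom–molecule mixtures was studied in Refs. [12,13], and its enhancement near a bosonic critical point in Ref. [14]. Our solution of the gap equation follows Son's treatment of colour superconductivity [15,16].

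## II. Low-energy Hamiltonian near the trimer threshold

We consider heavy and light fermions with densities $n_\uparrow>n_\downarrow$ and a zero-range attraction with $a>0$. We work at zero temperature, in unit volume, with $\hbar=1$.

Far below the dimer binding energy, every light atom is bound. The remaining particles are heavy atoms $A$, bosonic dimers $D$ of mass $M_D=M+m$, and fermionic trimers $T_i$ of mass $M_T=2M+m$. The index $i=x,y,z$ labels the internal $p$ orbital. We write

$$
\alpha=\frac{M}{M_T},\qquad \beta=\frac{M_D}{M_T}=1-\alpha,\qquad \eta=\beta-\alpha,\qquad m_r=\alpha\beta M_T=\beta M .
$$

Numerical coefficients are quoted at threshold, where $\alpha=0.4712$.

Near threshold, the atom–dimer $p$-wave amplitude has the effective-range form

$$
f_1(k)=-\frac{k^2}{1/\mathcal V_{AD}+k^2/b+ik^3},\tag{1}
$$

and $1/\mathcal V_{AD}$ passes through zero at $M/m=8.173$ [2,5]. The length $b$ is a three-body constant of order $a$. It is positive, because the normalized trimer wave function at threshold has the atom–dimer tail $\sqrt b\,Y_{1m}(\hat{\mathbf r})/r^2$.

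The trimer binding energy is $\varepsilon\equiv\kappa^2/2m_r\simeq b/(2m_r\mathcal V_{AD})$. Below threshold, $\varepsilon$ and $\kappa^2$ are negative, and $-\varepsilon$ is the energy of a narrow resonance. We take the limit

$$
k_Fa\to0,\qquad |\kappa|a\to0,
$$

at fixed composition and arbitrary $\varepsilon/E_F$. Here $k_F$ and $E_F$ denote the typical Fermi momentum and energy.

We make one assumption, which is also needed in Ref. [4]: no other cluster is bound or resonant at this mass ratio. Ref. [6] supports this for clusters with one light atom. If a compact cluster with several light atoms exists, the phases below are at best metastable.

The effective Hamiltonian is

$$
\begin{aligned}
H={}&\sum_{\mathbf k}\Big[\frac{k^2}{2M}A^\dagger A+\frac{k^2}{2M_D}D^\dagger D+\Big(\frac{k^2}{2M_T}-\varepsilon\Big)T_i^\dagger T_i\Big]\\
&+g\sum_{\mathbf P,\mathbf q}\big[q_i\,T_i^\dagger(\mathbf P)\,A(\alpha\mathbf P+\mathbf q)\,D(\beta\mathbf P-\mathbf q)+\text{h.c.}\big]+H_s .
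\end{aligned}\tag{2}
$$

The term $H_s$ contains the $s$-wave contact interactions. Their scattering lengths $a_{AD},a_{DD},a_{AT},a_{DT},a_{TT}$ are evaluated as $\varepsilon\to0^+$ and are of order $a$. We write $g_{XY}=2\pi a_{XY}(M_X^{-1}+M_Y^{-1})$, with $M_A=M$. It is known that $a_{DD}>0$ [17].

Power divergences are absorbed into the parameters of $H$, as in dimensional regularization. The trimer self-energy at relative momentum $k$ is then $-im_rg^2k^3/6\pi$. Summing the atom–dimer bubbles reproduces Eq. (1) if

$$
g^2=3\pi b/m_r^2 .\tag{3}
$$

Each field has momentum dimension $3/2$, so $g\propto a^{1/2}$ and the contact couplings are proportional to $a$. The two conservation laws, Galilean invariance and parity allow the following next terms:

- derivative corrections to the cubic vertex, of order $a^{5/2}$;
- quartic vertices with two derivatives, of order $a^3$;
- five-leg vertices, of order $a^{7/2}$.

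Cubic vertices occur in pairs in the quantities that we compute. Equation (2) is therefore complete through order $a^2$, and it is weakly coupled even though the atom–dimer scattering is resonant.

## III. Trimer phases at finite density

The conserved densities are $n_\downarrow=n_D+n_T$ and the excess $n_e\equiv n_\uparrow-n_\downarrow=n_A+n_T$. At zeroth order the dimers condense at no cost. Apart from the dimer binding energy, the energy density is

$$
\mathcal E_0=\tfrac35n_AE_A(n_A)+\tfrac35n_TE_T(n_T)-\varepsilon n_T,\tag{4}
$$

where $E_A(n)=(6\pi^2n)^{2/3}/2M$ and $E_T(n)=(2\pi^2n)^{2/3}/2M_T$.

We minimize over $0\le n_T\le n_<\equiv\min(n_\downarrow,n_e)$. The derivative $d\mathcal E_0/dn_T=E_T(n_T)-E_A(n_e-n_T)-\varepsilon$ is strictly increasing, so the minimum is unique:

$$
\begin{cases}
n_T=0, & \varepsilon\le-E_A(n_e),\\
n_T=n_<, & \varepsilon\ge E_T(n_<)-E_A(n_e-n_<),\\
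E_T(n_T)-E_A(n_e-n_T)=\varepsilon, & \text{otherwise.}
\end{cases}\tag{5}
$$

The first line is an atom–dimer mixture. The second contains the dimer–trimer, pure trimer and atom–trimer phases of Ref. [4], for $n_\uparrow$ smaller than, equal to and larger than $2n_\downarrow$. The third is an additional phase, in which atomic and trimer Fermi seas coexist with a dimer condensate.

At the composition $n_\uparrow=2n_\downarrow=2n$, the trimer fraction $f=n_T/n$ in the third phase obeys

$$
\frac{\varepsilon}{E_T(n)}=f^{2/3}-\frac{3^{2/3}}{\alpha}(1-f)^{2/3}.\tag{6}
$$

The pure trimer liquid therefore exists only for

$$
n\le n_c=\frac{\kappa^3}{2\pi^2(\alpha\beta)^{3/2}}=0.407\,\kappa^3 .\tag{7}
$$

Above $n_c$, some trimers dissociate and the released dimers condense.

Trimers remain present down to $\varepsilon=-4.41\,E_T(n)$, that is, at mass ratios for which they are unbound in vacuum. The atomic Fermi sea blocks their decay. At threshold, Eq. (6) gives $f/(1-f)=3\alpha^{-3/2}$. Thus $f=0.903$, independently of the density.

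We next compute the first correction. Let $f_A,f_D,f_T$ be the occupations of single modes. Second-order perturbation theory in $g$ gives

$$
g^2\sum_{\mathbf P,\mathbf q} q^2\,\frac{f_Af_D(1-f_T)-f_T(1-f_A)(1+f_D)+f_T}{q^2/2m_r+\varepsilon}.
$$

The last term in the numerator removes the vacuum shift already included in $\varepsilon$. The numerator reduces to $f_Af_D-f_Tf_D+f_Af_T$. Adding the contact energies, we obtain

$$
\begin{aligned}
\mathcal E_1={}&\frac{2\pi a_{DD}}{M_D}n_D^2+\frac{4\pi a_{TT}}{3M_T}n_T^2+g_{AD}n_An_D+g_{AT}n_An_T+g_{DT}n_Dn_T\\
&+\frac{6\pi b}{m_r}\Big[n_D\!\int_{\mathbf k}\frac{(f_A-f_T)\,\beta^2k^2}{\beta^2k^2+\kappa^2}+\int_{\mathbf p}\!\int_{\mathbf P}\frac{f_A(p)f_T(P)\,q^2}{q^2+\kappa^2}\Big].
\end{aligned}\tag{8}
$$

Here $\int_{\mathbf k}=\int d^3k/(2\pi)^3$ and $\mathbf q=\mathbf p-\alpha\mathbf P$. The integrals are principal values when $\varepsilon<0$. Evaluated at the densities (5), $\mathcal E_0+\mathcal E_1$ is the equation of state through relative order $k_Fa$.

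This order also settles mechanical stability, which $\mathcal E_0$ leaves undecided because ideal dimers exert no pressure. At fixed chemical potentials, the coefficient of $n_D^2$ in the grand potential is

$$
2\pi a_{DD}/M_D+O(k_Fa^2/M).
$$

The correction comes from the response of the Fermi seas. It remains regular when the two Fermi surfaces coincide, as shown in Sec. V. Since $a_{DD}>0$, the minimizing $n_D$ is unique and continuous in the chemical potentials. The phases in Eq. (5) therefore do not separate.

## IV. Trimer–trimer interaction and the breaking of SU(3)

Let $\varepsilon>0$. Two trimers with momenta $\pm\mathbf k$ and orbitals $i,j$ scatter to $\pm\mathbf k'$ and $i',j'$ with amplitude

$$
\Gamma=U_{i'j',ij}(\mathbf k',\mathbf k)-U_{j'i',ij}(-\mathbf k',\mathbf k).
$$

At order $a$, only $a_{TT}$ contributes. It acts in the $s$ wave with total internal angular momentum $F=1$, and gives the SU(3)-symmetric model of Ref. [4]. At order $a^2$, the diagrams that contain $a_{TT}$ remain purely $s$-wave. There are exactly two other processes, of orders $g^2g_{XT}$ and $g^4$.

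**Scattering of a constituent.** One trimer dissociates virtually, its atom or dimer scatters off the other trimer, and it recombines. This gives

$$
U^{\triangle}=\sum_{X=A,D}g_{XT}\big[\rho_{i'i}(s_X\mathbf t)\,\delta_{j'j}+\delta_{i'i}\,\rho_{j'j}(s_X\mathbf t)\big],\tag{9}
$$

where $\mathbf t=\mathbf k'-\mathbf k$, $s_A=\beta$ and $s_D=\alpha$. The function $\rho$ is the form factor of the halo wave function $-\sqrt{12\pi b}\,q_i/(q^2+\kappa^2)$. With a Feynman parameter $z$ and $\Lambda_z^2=\kappa^2+z(1-z)Q^2$, it is

$$
\begin{aligned}
\rho_{i'i}(\mathbf Q)&=12\pi b\int_0^1\!dz\int_{\mathbf p}\frac{p_{i'}p_i-z(1-z)Q_{i'}Q_i}{(p^2+\Lambda_z^2)^2}\\
&=-\frac{3b}{2}\int_0^1\!dz\Big[\Lambda_z\delta_{i'i}+\frac{z(1-z)Q_{i'}Q_i}{\Lambda_z}\Big].
\end{aligned}\tag{10}
$$

In position space, each trimer contributes the anisotropic potential

$$
\frac{3b}{4\pi R^4}\,\hat R_{i'}\hat R_i\sum_Xg_{XT}\,s_X\,(1+\kappa R/s_X)^2e^{-2\kappa R/s_X}.
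$$

Its range is $1/\kappa$ rather than $a$, and it falls as $1/R^4$ for $a\ll R\ll1/\kappa$.

**Exchange of atoms.** Both trimers dissociate and swap their heavy atoms. Number the incoming trimers 1, 2 and the outgoing ones 3, 4, with trimer 3 containing the dimer of trimer 1. Momentum conservation gives the internal momenta

$$
\mathbf q_{1,2}=\mathbf p\mp\mathbf c,\qquad \mathbf q_{3,4}=\mathbf p\pm\mathbf d,\qquad \mathbf c=\tfrac12(\mathbf k'-\eta\mathbf k),\qquad \mathbf d=\tfrac12(\eta\mathbf k'-\mathbf k).
$$

Put $e_n=(q_n^2+\kappa^2)/2m_r$, so that $e_1+e_2=e_3+e_4$ on shell. The four time orderings sum to

$$
-\frac{(e_1^{-1}+e_2^{-1})(e_3^{-1}+e_4^{-1})}{e_1+e_2}=-\frac{e_1+e_2}{e_1e_2e_3e_4}.
$$

Exchanging the two fermions reverses the sign. With $W=p^2+c^2+\kappa^2$, we find

$$
U^{\square}=\frac{72\pi^2b^2}{m_r}\,I,\qquad
I=\int_{\mathbf p}\frac{2W\,(p-c)_i(p+c)_j(p+d)_{i'}(p-d)_{j'}}{[W^2-4(\mathbf p\cdot\mathbf c)^2][W^2-4(\mathbf p\cdot\mathbf d)^2]}.\tag{11}
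$$

Equations (9)–(11) give the leading amplitude in every channel other than the pure $s$ wave, for any $k/\kappa$.

For $k\ll\kappa$, define the matrix of $p$-wave scattering volumes by $U_{p}=(12\pi/M_T)\,\mathbf k'\!\cdot\hat{\mathcal V}\cdot\mathbf k$. The projection carried out in the Appendix gives

$$
\hat{\mathcal V}=\frac b\kappa\Big[\frac{\bar a}{12}\,\hat C+\frac{\eta b}{32\alpha\beta}\,\hat B\Big],\tag{12}
$$

up to terms of order $a^3$ times logarithms. The four- and five-body physics enters through a single length,

$$
\bar a=\frac{\beta^2(1+\alpha)}{\alpha}a_{AT}+\frac{\alpha^2(1+\beta)}{\beta}a_{DT}=0.873\,a_{AT}+0.642\,a_{DT}.
$$

For total angular momentum $J=3$, we have $C=2$ and $B=0$. For $J=2$, we have $C=1/2$ and $B=6$. For $J=1$, in the basis $F=0,2$,

$$
\hat C=\begin{pmatrix}5/3&2\sqrt5/3\\2\sqrt5/3&17/6\end{pmatrix},\qquad
\hat B=\begin{pmatrix}46/3&4\sqrt5/3\\4\sqrt5/3&-10/3\end{pmatrix}.
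$$

The scattering volumes thus diverge as $1/\kappa$. SU(3) symmetry would require $\hat{\mathcal V}$ to be a multiple of the identity. This fails for every value of $\bar a$, because

$$
\frac{18}{\sqrt5}\,\mathcal V^{J=1}_{02}-8\big(\mathcal V^{J=3}-\mathcal V^{J=2}\big)=\frac{9\eta b^2}{4\alpha\beta\kappa}\neq0 .\tag{13}
$$

The same amplitude lifts the threefold degeneracy of the Fermi surface. In the pure trimer phase with Fermi momentum $k_T\ll\kappa$, the orbitals parallel and perpendicular to the momentum are split by

$$
\frac{\Sigma_\parallel-\Sigma_\perp}{E_T}=\frac{b\,k_T^3}{3\pi\kappa}\Big(\bar a-\frac{3\eta b}{2\alpha\beta}\Big),\tag{14}
$$

as also shown in the Appendix. The SU(3) description therefore holds at first order in $k_Fa$. When $k_T\sim\kappa$, it fails at second order.

## V. Dimer exchange and the nature of the ground state

Whether the pure trimer liquid pairs in the $s$ wave depends on the sign of $a_{TT}$. We now identify a region in which a stronger attraction, of known sign, dominates all contact interactions.

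Suppose that the atomic and trimer Fermi momenta coincide, $k_A=k_T=k_F$, so that $n_T=3n_A$. By Eq. (5), this happens in the coexistence phase along the line $\varepsilon=-\beta k_F^2/2M$. The line passes through the 2:1 mixture at $f=3/4$, where $\varepsilon=-0.93\,E_T(n)$. The condensate vanishes at $n_\uparrow/n_\downarrow=7/3$, and the line continues into the atom–trimer phase at that composition.

Along this line, a dimer of small momentum can convert an atom into a trimer without leaving the Fermi surface. It couples to the longitudinal orbital $T_\parallel(\mathbf k)=\hat k_iT_i(\mathbf k)$ with strength $G=g\beta k_F$. Its coupling to the transverse orbitals vanishes with the dimer momentum. Matching refers to the exact Fermi momenta of $A$ and $T_\parallel$. The Fermi velocities are $v_A=k_F/M$ and $v_T=\alpha v_A$, and we write $\bar v=(v_A+v_T)/2$.

### A. Pairing interaction

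We start without a condensate and consider the pairs $|\mathbf k\rangle=A^\dagger(\mathbf k)T_\parallel^\dagger(-\mathbf k)|\mathrm{FS}\rangle$. The trimer emits a dimer and becomes $A(-\mathbf k')$. The original atom absorbs the dimer and becomes $T_\parallel(\mathbf k')$.

Each vertex equals $gk_F(\cos\theta-\alpha)$, where $\theta$ is the angle between $\mathbf k$ and $\mathbf k'$. The negative sign of second-order perturbation theory cancels the sign from reordering the fermions, so

$$
\langle-\mathbf k'|V|\mathbf k\rangle=+g^2k_F^2(\cos\theta-\alpha)^2\,\mathcal D(Q,\Omega),\qquad Q=2k_F\sin\tfrac\theta2 .\tag{15}
$$

Here $\mathcal D>0$ at zero frequency is the dimer propagator. The kernel is peaked at $\theta=0$ and reverses the direction of the pair. It is therefore attractive for pair amplitudes that are odd under $\hat{\mathbf k}\to-\hat{\mathbf k}$.

The dimer is damped by atom-hole–trimer excitations. With $\xi_{A,T}$ the energies measured from the Fermi level, the damping coefficient is

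$$
\pi G^2\int_{\mathbf k}\delta\big(\xi_A(\mathbf k)\big)\,\delta\big(\xi_T(\mathbf k+\mathbf Q)\big)=\frac{G^2k_F^2}{4\pi v_Av_TQ}.
$$

At imaginary frequency $\Omega$, the propagator is therefore

$$
\mathcal D^{-1}=\frac{Q^2+Q_0^2+Q_\Omega^3/Q}{2M_D}-i\Omega,\qquad Q_\Omega^3=\frac{3M_D}{2\alpha}\,b\,k_F^2|\Omega| .\tag{16}
$$

Here $Q_0^2/2M_D$ is the dimer gap, which vanishes at the onset of condensation.

The density of pair states is $k_F^2/2\pi^2\bar v$, and the angular average is $\int Q\,dQ/2k_F^2$. The coupling in any fixed odd harmonic is then

$$
\lambda(\Omega)=\lambda_0\Big[\ln\frac{k_F^2}{\max(Q_0^2,\,Q_\Omega^2,\,M|\Omega|)}+O(1)\Big],\qquad
\lambda_0=\frac{G^2M_D}{4\pi^2\bar v}=\frac{3\beta\,k_Fb}{2\pi\alpha(1+\alpha)} .\tag{17}
$$

The contact interactions, large-angle scattering and the transverse trimers contribute only to the $O(1)$ term.

### B. Effect of the condensate

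A condensate mixes $A$ and $T_\parallel$ with matrix element $h=G\sqrt{n_D}$. Allow a small mismatch $\delta k=k_A-k_T$, and write $\xi_A=v_A(x-\delta k/2)$ and $\xi_T=v_T(x+\delta k/2)$. The two hybrid Fermi sheets satisfy $\xi_A\xi_T=h^2$. They lie at $x=\pm x_0$, with $x_0^2=\delta k^2/4+h^2/v_Av_T$.

On each sheet, the atomic weight, the trimer weight and the velocity are

$$
Z_A=\frac{\xi_T}{\xi_A+\xi_T},\qquad Z_T=\frac{\xi_A}{\xi_A+\xi_T},\qquad v_\pm=\frac{2v_Av_Tx}{\xi_A+\xi_T}.
$$

An odd atom–trimer pair has a component with both particles on the same sheet. Its Cooper logarithm therefore survives, with $1/\bar v$ replaced by

$$
\sum_\pm\frac{2Z_AZ_T}{v_\pm}=\frac w{\bar v},\qquad w=\Big[1+\Big(\frac{v_Av_T\,\delta k}{2\bar vh}\Big)^2\Big]^{-1}.\tag{18}
$$

At $\delta k=0$ we have $w=1$, so hybridization does not weaken the pairing.

The condensate does cut off the logarithm in Eq. (17). Scattering within a sheet couples to $D_{\mathbf Q}+D^\dagger_{-\mathbf Q}$, whose static Bogoliubov susceptibility is $4M_D/(Q^2+16\pi a_{DD}n_D)$. Scattering between the sheets requires $Q\ge2x_0$. For $|\delta k|\lesssim h/\bar v$, both cutoffs are of order $\sqrt{an_D}$. Above this scale the anomalous dimer propagator falls as $Q^{-4}$ and adds no logarithm. Equation (17) thus holds with $Q_0^2\sim an_D$ and an overall factor $w$.

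We must also check that the matched Fermi surfaces do not destabilize the condensate. The linearized fermion propagator is $(i\omega-\hat vx-\hat m)^{-1}$, with $\hat v=\mathrm{diag}(v_A,v_T)$ positive and $\hat m$ Hermitian. At a pole with null vector $\psi$,

$$
\omega|\psi|^2=(\operatorname{Im}x)\,\psi^\dagger\hat v\psi .
$$

All poles in $x$ therefore lie in one half-plane. Fermion loops with more than two static, long-wavelength legs vanish on integrating over $x$. The two-leg loop is proportional to $\ln(v_A/v_T)/(v_A-v_T)$, independently of $Q$ and $\delta k$, and only shifts the dimer chemical potential. Band curvature adds regular corrections of relative order $k_Fa$. This justifies the Bogoliubov propagator and completes the stability argument of Sec. III.

### C. Pairing scale

Let $\Delta$ be the frequency at which the Cooper ladder diverges. Define

$$
y=\ln\frac{E_F}{|\omega|},\qquad y_c=\ln\frac{E_F}{\Delta},\qquad y_*=\frac32\ln\frac{k_F^2}{Q_0^2},\qquad \gamma=\frac23\lambda_0=0.243\,k_Fb .
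$$

At $\delta k=0$, Eq. (17) reads $\lambda=\gamma\min(y,y_*)$, up to a shift of $y$ of order $\ln(1/k_Fb)$. To logarithmic accuracy, the linearized gap equation is

$$
\Phi(y)=\gamma\int_0^{y_c}dy'\,\min(y,y',y_*)\,\Phi(y').
$$

For $y<y_*$, this gives $\Phi''=-\gamma\Phi$ with $\Phi(0)=0$, so $\Phi\propto\sin\sqrt\gamma\,y$. For $y>y_*$, $\Phi$ is constant. The matching condition is $\Phi'(y_*^-)=\gamma(y_c-y_*)\Phi(y_*)$. If instead $y_c<y_*$, the condition is $\Phi'(y_c)=0$. Hence

$$
\ln\frac{E_F}{\Delta}\simeq
\begin{cases}
y_*+\dfrac{\cot\sqrt\gamma\,y_*}{\sqrt\gamma}, & \sqrt\gamma\,y_*<\pi/2,\\[2mm]
\dfrac{\pi}{2\sqrt\gamma}, & \text{otherwise.}
\end{cases}\tag{19}
$$

Self-energy and vertex corrections carry one factor of $k_Fb$ per logarithm, as in Refs. [15,16]. Their logarithms are at most $\min(y_c,y_*)\lesssim\gamma^{-1/2}$, so they change Eq. (19) by a relative amount $O(\sqrt{k_Fb})$. The shift of $y$ gives a relative error $O(\sqrt{k_Fb}\,\ln(1/k_Fb))$. The $O(1)$ term in Eq. (17) gives a relative error $O(1/y_*)$.

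In the 2:1 mixture, $n_D=k_F^3/6\pi^2$, so $k_F^2/Q_0^2\sim1/k_Fa$. Then $\sqrt\gamma\,y_*\ll1$, and restoring the factor $w$ gives

$$
\ln\frac{E_F}{\Delta}\simeq\frac{2.75}{w\,k_Fb\,\ln(1/k_Fa)} .\tag{20}
$$

This holds in a band of width $|\delta k|/k_F\sim\sqrt{k_Fb}$. At the end point of the condensate, $Q_0=0$ and the pairing is stronger still:

$$
\ln\frac{E_F}{\Delta}\simeq\frac{3.19}{\sqrt{k_Fb}} .\tag{21}
$$

As $k_Fa\to0$, both scales exceed every BCS scale of the form $E_Fe^{-\text{const}/k_Fa}$. The leading instability in this region is thus fixed by the three-body length $b$, whatever the values of $a_{AT}$, $a_{DT}$ and $a_{TT}$.

At $\delta k=0$ in the condensed phase, the paired quasiparticles have trimer weight $1/(1+\alpha)=0.68$. The gap is an odd continuous function on each Fermi sphere, so it has nodes by the Borsuk–Ulam theorem. The transverse trimers remain unpaired at the scale $\Delta$. The choice among the odd harmonics, and the prefactor of $\Delta$, lie beyond this order.

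## VI. Experimental realization

The $^6$Li–$^{53}$Cr mixture has $M/m=8.80$ and a Feshbach resonance near 1461 G with range parameter $R^*\approx6000$ Bohr radii [18]. Increasing $R^*/a$ moves the cluster thresholds to larger mass ratios [6,19]. The magnetic field can therefore tune $\varepsilon$ through zero.

Our derivation uses only Eq. (1), the sign of $a_{DD}$ and the absence of other shallow clusters. It applies to this case with $\alpha=0.473$, and with the few-body lengths evaluated at the corresponding $R^*/a$. Dipolar splittings and decay into deep molecules must be small on the energy scale being probed.

The most direct tests are the appearance of a dimer condensate at the density (7) and the trimer fraction (6), both of which contain only $\varepsilon$. Equation (12) also helps the trimer orbitals to equilibrate. For $k\ll\kappa$, the $p$-wave cross sections exceed the estimate of Ref. [4] by a factor of order $(\kappa a)^{-2}$. Since we have not computed the prefactor of $\Delta$, we give no numerical transition temperature.

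## VII. Conclusion

Near its binding threshold, universal-trimer matter can be treated in a controlled expansion. The liquid proposed in Ref. [4] occupies the region $n\le0.407\,\kappa^3$, and its SU(3) symmetry is broken by interactions that diverge at threshold. Trimers remain the main constituent well beyond this region, even where they are unbound in vacuum. When their Fermi surface matches that of the atoms, dimer exchange makes them superfluid.

Several questions remain. Does a cluster with two light atoms bind in this range of mass ratios? What is the sign of $a_{TT}$, which decides the pairing channel of the pure liquid? Which odd harmonic is selected in the superfluid? The first two require five- and six-body calculations. The third needs the next order in Eq. (17).

## Appendix: Low-energy expansion of the amplitude

Expanding Eq. (10) gives

$$
\rho_{i'i}=-\tfrac32b\kappa\,\delta_{i'i}-\frac b{8\kappa}\big(Q^2\delta_{i'i}+2Q_{i'}Q_i\big)+\dots,\tag{A1}
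$$

and the definition of $\bar a$ gives $\sum_Xs_X^2g_{XT}=2\pi\bar a/M_T$.

In Eq. (11), the zeroth-order term is symmetric in all four indices and cancels in $\Gamma$. The second-order term involves the convergent integrals

$$
\int_{\mathbf p}\frac{p^{2n-4}}{(p^2+\kappa^2)^n}=\frac3{32\pi\kappa},\quad\frac5{64\pi\kappa},\quad\frac{35}{512\pi\kappa}\qquad(n=3,4,5).
$$

Let $S$ and $S^{(6)}$ be the sums over all pairings of four and six indices into Kronecker deltas. Angular averaging gives $S/15$ and $S^{(6)}/105$, and hence

$$
192\pi\kappa\,I^{(2)}=12\big(X-c_ic_j\delta_{i'j'}-\delta_{ij}d_{i'}d_{j'}\big)-6c^2S_{iji'j'}+(c_lc_n+d_ld_n)S^{(6)}_{iji'j'ln},\tag{A2}
$$

where

$$
X=\delta_{ij'}c_jd_{i'}-\delta_{ii'}c_jd_{j'}-\delta_{jj'}c_id_{i'}+\delta_{ji'}c_id_{j'}.
$$

**The $p$ wave.** A $p$-wave state is a tensor $\psi_{ij,l}$, symmetric in $ij$, whose last index is that of $\mathbf k$. The antisymmetric term $X$ does not act on such states.

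Put $Y_{ln}=k_lk'_n+k'_lk_n$. The part of $c_lc_n$ that is bilinear in $\mathbf k$ and $\mathbf k'$ is $-\eta Y_{ln}/4$, and the same holds for $d_ld_n$. Four operators occur, with symmetrization in $ij$ and in $i'j'$ understood:

- $\mathcal P$ corresponds to $k_{i'}k'_i\,\delta_{j'j}$.
- $\mathcal K$ corresponds to $k'_{i'}k_i\,\delta_{j'j}$.
- $\mathcal R$ corresponds to $\mathbf k\cdot\mathbf k'\,\delta_{ij}\delta_{i'j'}$.
- $\mathcal Z$ corresponds to $Y_{ij}\delta_{i'j'}+\delta_{ij}Y_{i'j'}$.

In this notation, $\mathbf k\cdot\mathbf k'\,S$ corresponds to $2+\mathcal R$, and $Y_{ln}S^{(6)}_{iji'j'ln}$ to $2(2+\mathcal R)+2\mathcal Z+8(\mathcal P+\mathcal K)$. Equations (A1) and (A2) become

$$
U_p^\triangle=\frac{\pi b\bar a}{M_T\kappa}\hat C,\qquad \hat C=1+\mathcal P+\mathcal K,
$$

$$
I_p=\frac{\eta}{192\pi\kappa}\hat B,\qquad \hat B=4+2\mathcal R+2\mathcal Z-4(\mathcal P+\mathcal K).
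$$

Multiplying $U_p^\triangle+U_p^\square$ by $M_T/12\pi$ gives Eq. (12).

The $J=3$ states are traceless and fully symmetric. The $J=2$ states are traceless and of mixed symmetry. For $J=1$ we use $\psi_1=\delta_{ij}u_l$ and $\psi_2=\delta_{il}u_j+\delta_{jl}u_i$, with $\mathbf u$ a unit vector. Direct contraction gives:

| | $J=3$ | $J=2$ | on $\psi_1$ | on $\psi_2$ |
|---|---|---|---|---|
| $\mathcal P$ | $1$ | $-1/2$ | $\psi_2/2$ | $\psi_1+\psi_2/2$ |
| $\mathcal K$ | $0$ | $0$ | $\psi_2/2$ | $2\psi_2$ |
| $\mathcal R$ | $0$ | $0$ | $3\psi_1$ | $2\psi_1$ |
| $\mathcal Z$ | $0$ | $0$ | $2\psi_1+3\psi_2$ | $8\psi_1+2\psi_2$ |

The normalized $F=0$ and $F=2$ states are $\psi_1/\sqrt3$ and $\sqrt{3/20}\,(\psi_2-\tfrac23\psi_1)$. In this basis one obtains the matrices of Sec. IV.

**The Fermi-surface splitting.** The Hartree–Fock self-energy is

$$
\Sigma_{i'i}(\mathbf p)=\int_{\mathbf p'}f_T(p')\sum_j\Gamma_{i'j,ij}(\mathbf k,\mathbf k),\qquad \mathbf k=\tfrac12(\mathbf p-\mathbf p').
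$$

Terms containing $a_{TT}$ are SU(3) symmetric and cause no splitting. We need only the coefficient of $k_{i'}k_i$ in $\sum_j\Gamma$.

Equation (A1) contributes through the exchange term, where $\mathbf t=-2\mathbf k$, and gives $4\pi b\bar a/M_T\kappa$.

In Eq. (A2), the direct term has $\mathbf c=-\mathbf d=\alpha\mathbf k$. It contributes $(-12+28)\alpha^2/192\pi\kappa$ to $I$. The exchange term has $\mathbf c=\mathbf d=-\beta\mathbf k$ and gives the same expression with $\alpha\to\beta$. Since $\alpha^2-\beta^2=-\eta$, their difference contributes $-6\pi\eta b^2/m_r\kappa$ to $\Gamma$.

Integrating over the Fermi sea replaces $k_{i'}k_i$ by $(k_T^3/6\pi^2)\,p_{i'}p_i/4$, plus an isotropic term. Setting $p=k_T$ gives Eq. (14).

## References

1. V. Efimov, Nucl. Phys. A **210**, 157 (1973).
2. O. I. Kartavtsev and A. V. Malykh, J. Phys. B **40**, 1429 (2007).
3. J. Levinsen, T. G. Tiecke, J. T. M. Walraven and D. S. Petrov, Phys. Rev. Lett. **103**, 153202 (2009).
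4. S. Endo, A. M. García-García and P. Naidon, Phys. Rev. A **93**, 053611 (2016); arXiv:1507.06309.
5. P. Naidon, S. Endo and A. M. García-García, J. Phys. B **49**, 034002 (2016).
6. B. Bazak and D. S. Petrov, Phys. Rev. Lett. **118**, 083002 (2017).
7. C. J. M. Mathy, M. M. Parish and D. A. Huse, Phys. Rev. Lett. **106**, 166404 (2011).
8. R. Combescot and X. Leyronas, arXiv:1206.1569.
9. C. A. Bertulani, H.-W. Hammer and U. van Kolck, Nucl. Phys. A **712**, 37 (2002); P. F. Bedaque, H.-W. Hammer and U. van Kolck, Phys. Lett. B **569**, 159 (2003).
10. V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).
11. H. Yabu, Y. Takayama and T. Suzuki, Physica B **329–333**, 25 (2003); S. Powell, S. Sachdev and H. P. Büchler, Phys. Rev. B **72**, 024534 (2005).
12. J. Zhang and H. Zhai, arXiv:cond-mat/0504609.
13. Y. Guo, H. Tajima, T. Hatsuda and H. Liang, arXiv:2302.04617.
14. K. Yang, arXiv:0707.4189.
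15. D. T. Son, Phys. Rev. D **59**, 094019 (1999).
16. A. V. Chubukov and J. Schmalian, Phys. Rev. B **72**, 174520 (2005).
17. D. S. Petrov, C. Salomon and G. V. Shlyapnikov, J. Phys. B **38**, S645 (2005).
18. M. Zaccanti, arXiv:2306.02736.
19. J. Levinsen and D. S. Petrov, Eur. Phys. J. D **65**, 67 (2011).
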